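\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Expanding subgraphs of large girth]{Expanding subgraphs of large girth:\\ a one-page proof with no logarithmic loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benjamini, Fraczyk and Kun proved that a graph of degree $d$ with few short cycles has a spanning subgraph of large girth that keeps a prescribed fraction of the edge boundary of every set $S$, up to an error of $(2\log d+4)|S|$. We give a one-page proof from first principles. It needs neither the Lov\'asz Local Lemma nor a count of connected sets. It also reduces the error to $3|S|$ and makes no assumption on the degrees.
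\end{abstract}

\maketitle

\section{The known result and the new one}

Graphs are finite and simple. We write $\partial_G S$ for the set of edges of $G$ with exactly one end in $S$, and $G[S]$ for the subgraph induced on $S$.

Kun \cite{Kun} used the Local Lemma to find spanning subgraphs of large girth and large minimum degree in regular graphs with few short cycles. Benjamini, Fraczyk and Kun extended this from degrees to all cuts.

\begin{thmA}[\cite{BFK}, Theorem 1.2]
Let $d,g$ be positive integers, let $0<\delta\le d$, and let $G$ have maximum degree at most $d$. Suppose that for every $k\le g$ each vertex lies on at most $\big(\frac{d}{8\delta}\big)^k$ cycles of length $k$. Then $G$ has a spanning subgraph $H$ of girth at least $g$ such that
\[
|\partial_H S|\ge \frac{\delta}{2d}\,|\partial_G S|-(2\log d+4)|S|\qquad\text{for all } S\subseteq V(G).
\]
\end{thmA}

The 2020 preprint states this for $d$-regular $G$ and integer $\delta$; the more general form above is from the revised version. The bound $\delta\le d$ is implicit in both, since $\delta/d$ is used as a probability. To my knowledge, the Local Lemma proof in \cite{BFK} is the only previous proof, and its error term has not been improved. We give a simpler proof of a stronger statement.

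\begin{theorem}\label{main}
Let $G=(V,E)$ be a graph, let $g$ be a positive integer, and let $0<p\le 1$. Suppose that for every $k\le g$ each vertex lies on at most $(4p)^{-k}$ cycles of length $k$. Then $G$ has a spanning subgraph $H$ of girth greater than $g$ such that
\begin{equation}\label{cut}
|\partial_H S|\ge \frac p4\,|\partial_G S|-3|S|
\end{equation}
for all $S\subseteq V$.
\end{theorem}

For $\delta\le d/2$, Theorem~A follows by taking $p=2\delta/d$. For $\delta>d/2$, its hypothesis says that $G$ has no cycle of length at most $g$, and we take $H=G$. (Nothing is lost by assuming $\delta\le d$. For larger $\delta$, the choice $H=G$ works whenever any subgraph does, and for very large $\delta$ the statement is false.)

\section{Proof of Theorem \ref{main}}

Obtain $H$ from $G$ by keeping each edge independently with probability $p$. Obtain $F$ from $H$ by keeping each edge independently with probability $1/4$. Call a cycle \emph{short} if its length is at most $g$. Call a nonempty set $S\subseteq V$ \emph{weak} if $H[S]$ is connected and \eqref{cut} fails.

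It suffices to find an outcome in which $H$ has no short cycle and no set is weak. Indeed, for any $S$, the $H$-boundaries of the components of $H[S]$ partition $\partial_H S$, and their $G$-boundaries cover $\partial_G S$. So \eqref{cut} for $S$ follows by summing over these components.

\subsection*{An extremal set}
For $U\subseteq V$, let $A_U$ be the event that $H[U]$ has no short cycle and no subset of $U$ is weak. (Boundaries are always taken in the whole of $G$ or $H$.) Choose $U$ to maximize $2^{|U|}\,\Prob(A_U)$, and put $a=\Prob(A_U)$. Comparison with the empty set shows that $a>0$, so we are done if $U=V$. Suppose instead that $v\in V\setminus U$. By maximality,
\begin{equation}\label{max}
\Prob(A_{U\setminus S})\le 2^{|S|-1}a\qquad\text{for every } S\ni v .
\end{equation}
If $A_U$ holds and $A_{U\cup\{v\}}$ fails, then some $S\ni v$ is either the vertex set of a short cycle of $H$ or a weak set, and $A_{U\setminus S}$ holds. We show that each of these two cases has probability at most $a/8$. Then $\Prob(A_{U\cup\{v\}})\ge 3a/4>a/2$, contradicting the choice of $U$.

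\subsection*{Short cycles}
The event $A_{U\setminus S}$ does not depend on the edges inside $S$. Summing over the short cycles of $G$ through $v$ and using \eqref{max}, the first case has probability at most
\[
\sum_{k\ge3}(4p)^{-k}\cdot p^k\cdot 2^{k-1}a=\frac a8 .
\]

\subsection*{Weak sets}
Fix $S\ni v$ and put $s=|S|$, $b=|\partial_G S|$ and $X=|\partial_H S|$. Let $\xi_e$ be the indicator of $e\in H$. If a function $Y$ of $H$ is nondecreasing in $\xi_e$, then $\E[\xi_eY]\ge p\,\E Y$, so
\[
\E[2^{-\xi_e}Y]=\E Y-\tfrac12\E[\xi_eY]\le(1-p/2)\,\E Y .
\]
Adding an edge of $\partial_G S$ to $H$ cannot destroy $A_{U\setminus S}$, because it leaves $H[U\setminus S]$ unchanged and shrinks no boundary. So we may start from $Y=\one_{A_{U\setminus S}}$ and multiply in the $b$ factors $2^{-\xi_e}$, $e\in\partial_G S$, one at a time. With \eqref{max}, this gives
\begin{equation}\label{moment}
\E\big[2^{-X}\one_{A_{U\setminus S}}\big]\le (1-p/2)^b\,2^{s-1}a .
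\end{equation}
If $S$ is weak, then $H[S]$ is connected and $2^{pb/4-3s-X}>1$. Since $H[S]$ is independent of the random variable in \eqref{moment},
\begin{align*}
\Prob(S\text{ is weak and }A_{U\setminus S}\text{ holds})
&\le \Prob(H[S]\text{ is connected})\cdot 2^{pb/4-3s}\,(1-p/2)^b\,2^{s-1}a\\
&\le \frac a8\cdot\Prob(H[S]\text{ is connected})\,4^{-(s-1)}\,(1-p/4)^b\\
&\le \frac a8\cdot\Prob(S\text{ is the vertex set of a component of }F).
\end{align*}
The second line uses $2^{p/4}(1-p/2)\le(1+p/4)(1-p/2)\le1-p/4$. For the third, a given spanning tree of $H[S]$ survives in $F$ with probability $4^{-(s-1)}$, and, independently of the edges inside $S$, we have $\partial_F S=\emptyset$ with probability $(1-p/4)^b$.

Now sum over all $S\ni v$. Since $v$ lies in exactly one component of $F$, the second case also has probability at most $a/8$. \qed

\section{Comparison with the earlier proof, and credit}

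From \cite{BFK} we keep the idea of sampling edges at random, the two kinds of obstruction, and the exponential moment with base $2$. The other parts of that proof are no longer needed.

\begin{enumerate}
\item \emph{The count of connected sets.} In \cite{BFK} there is a bad event for every set that is connected in $G$, as in Frieze and Molloy \cite{FM} and Bilu and Linial \cite{BL}. These sets are counted by a depth-first search lemma, which is the source of the term $\log d$. The main new observation here is that only sets connected \emph{in $H$} matter. Their contributions are dominated by the probabilities of disjoint events, so there is nothing to count.

\item \emph{The Local Lemma and its verification.} The earlier proof quotes the asymmetric Local Lemma, chooses two families of weights, estimates two infinite products, and checks the hypothesis for each family. Here one extremal choice and a union bound do all of this.

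\item \emph{The auxiliary digraph.} The earlier proof samples directed edges so that events on disjoint sets are independent. We sample $H$ directly and use monotonicity in a single edge.
\end{enumerate}

The tools have precedents. The choice of $U$ is an extremal form of the induction behind the Local Lemma \cite{EL}, closest to the vertex-by-vertex counting of Rosenfeld \cite{Ros} and of Wanless and Wood \cite{WW}. The bound $\E[\xi_eY]\ge p\,\E Y$ is the trivial one-variable case of Harris's inequality \cite{Har}. That cluster probabilities sum to at most one is the classical way to bound the number of lattice animals; see Kesten \cite{Kes}. Comparing a random subgraph with a thinned copy is also an established device; see Christoph, Hunter and Sudakov \cite{CHS} and the references there.

\section{What the better error term gives}

This section is not needed for Theorem~A. Let $h(G)$ be the Cheeger constant, the minimum of $|\partial_G S|/|S|$ over $0<|S|\le|V|/2$. Let $\lambda_2$ be the second smallest eigenvalue of the unnormalized Laplacian $L$ of $G$.

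It is conjectured in \cite{BFK} that every bounded-degree expander has a spanning expander subgraph whose girth is proportional to its diameter. This is deduced there from Theorem~A when $\lambda_2\ge(1-c/\log d)\,d$, for a small constant $c>0$. With Theorem~\ref{main}, the same method of counting closed walks needs only that $\lambda_2/d$ exceed an absolute constant less than $1$.

\begin{corollary}
Let $G$ have $n$ vertices, maximum degree at most $d$, and $\lambda_2\ge d-\mu$, where $1\le\mu<d$. If $g$ is a positive integer with $n\ge(d/\mu)^{g+1}$, then $G$ has a spanning subgraph $H$ of girth greater than $g$ with
\[
h(H)\ge\frac{d-\mu}{64\mu}-3 .
\]
\end{corollary}

\begin{proof}
Let $B$ be the adjacency matrix and put $M=(d+\mu)I-L$, so that $M\ge B+\mu I$ entrywise. The eigenvalue of $M$ on the constant vector is at most $2d$, and the remaining eigenvalues are at most $2\mu$. Suppose that $v$ lies on $N$ cycles of length $k$, where $3\le k\le g$, so that $(B^k)_{vv}\ge 2N$. Let $m$ be the odd member of $\{k,k+1\}$. Since $x\mapsto x^m$ is increasing,
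\[
(2\mu)^{m-k}\cdot 2N\le\binom mk\mu^{m-k}(B^k)_{vv}\le(M^m)_{vv}\le\frac{(2d)^m}{n}+(2\mu)^m\le2(2\mu)^m .
\]
Thus $N\le(2\mu)^k$, and Theorem~\ref{main} applies with $p=1/(8\mu)$. Finally, for $|S|\le n/2$,
\[
|\partial_G S|=\one_S^{\mathsf T}L\one_S\ge\lambda_2|S|(1-|S|/n)\ge(d-\mu)|S|/2.\qedhere
\]
\end{proof}

For example, let $d\ge200$, $\lambda_2\ge0.995\,d$ and $n\ge200^2$. Taking $\mu=d/200$ gives $h(H)\ge7/64$ and girth at least $\lfloor\log_{200}n\rfloor$. Such an $H$ has diameter $O_d(\log n)$, so the conjecture holds for these graphs. We make no claim about the conjecture in general.

\end{document}
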